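\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eqd}{\stackrel{(d)}{=}}

\begin{document}

\title[First passage times and the $\T$-transformation]{First passage times
and the $\T$-transformation of L\'evy processes with one-sided jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the intertwining theorem of Chazal, Kyprianou
and Patie for spectrally negative self-similar Markov semigroups. It rests on
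one identity for first passage times, which follows from scaling and the
strong Markov property, and it needs no hypothesis on Mellin transforms. We
also give short proofs of their mapping property and of their theorems on
scale functions and exponential functionals.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi=(\xi_t,t\geq0)$ be a L\'evy process without positive jumps, sent to
$-\infty$ at an independent rate $\kappa\geq0$. For $u>0$ we have
$\E[e^{u\xi_t}]=e^{t\psi(u)}$, where
\begin{equation}\label{LK}
\psi(u)=-\kappa+au+\tfrac12\sigma^2u^2
+\int_{(-\infty,0)}\big(e^{ux}-1-ux\mathbf 1_{\{x>-1\}}\big)\Pi(\dd x).
\end{equation}
For $\ell\leq0$, denote by $\Psi_\ell$ the set of those Laplace exponents for
which the integral converges on $(\ell,\infty)$. The function $\psi$ is convex
and $\psi(u)=O(u^2)$ as $u\to\infty$. Unless $-\xi$ is a possibly killed
subordinator, $\psi$ has a largest zero $\theta\geq0$, and it is negative on
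$(0,\theta)$ and positive on $(\theta,\infty)$. We put
$\psi_\theta(u)=\psi(u+\theta)$ and $\Phi(u)=\psi(u)/u$, with
$\Phi(0)=\psi'(0+)$ when $\kappa=0$.

Chazal, Kyprianou and Patie \cite{CKP} introduced a family $\T_{\delta,\beta}$
of maps between Laplace exponents, extending transformations of Urbanik
\cite{U}, Gnedin \cite{G} and Kyprianou and Patie \cite{KP}, and proved four
theorems about it. We regard the last one, on intertwining relations
\cite[Theorem 5.2]{CKP}, as the main theorem. It is Theorem \ref{main} below.
We prove the other three and the mapping property as well, and use no result
of \cite{CKP}. A few formulas in the arXiv version of \cite{CKP}, to which we
refer throughout, are incorrect as printed. We prove the corrected forms and
point out each change.

The original proof of the main theorem combines a criterion of Carmona, Petit
and Yor \cite{CPY94}, an injectivity theorem of Wiener type, and the entrance
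laws of Bertoin and Yor \cite{BY02a} and Rivero \cite{R05}. It assumes that a
Mellin transform has no zeros. The later theory of Bernstein-gamma functions
\cite{PS} provides such non-vanishing, and intertwinings of recurrent
extensions have been studied by excursion theory in \cite{PSZ}.

Another route is to check the intertwining on polynomials, as Assiotis
\cite{A} does for $\beta$-Laguerre processes. The difficulty then lies in
finding the moments of the self-similar process. These are due to Bertoin and
Yor \cite{BY02b} when the process does not hit $0$; see \cite{CLP} for
two-sided jumps. When it does hit $0$, Barczy and D\"oring \cite{BD} obtained
them from It\^o's formula, after identifying the process with the unique
strong solution of a jump-type stochastic differential equation \cite{DB}.
They left open how to deduce the moments directly from Lamperti's
transformation.

Our contribution is such a deduction, Lemma \ref{key}. Scaling determines a
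mean occupation integral up to one constant, and computing the integral in two
ways determines the constant. The argument is the same whether $0$ is avoided,
reached continuously or reached by a jump. Apart from the existence of the
processes named in the theorem, the proof uses only optional stopping, the
strong Markov property and the following standard facts.

Say that a random variable $V\geq0$ has \emph{ratios} $(r_n)$ if
$\E[V^n]=r_1\cdots r_n$ for all $n\geq1$. Ratios multiply when independent
variables are multiplied. A beta variable $B(p,q)$, always taken independent
of everything else, has ratios $(n-1+p)/(n-1+p+q)$. If $\E[V^n]\leq(Cn)^n$ for
all $n$, for instance if $r_n=O(n)$, then $V$ has an exponential moment, so
its moments determine its law. We write
\[
\D^{\alpha,\delta}f(x)=\E[f(xB(\alpha+1,\delta))],\qquad \alpha>-1,\ \delta>0,
\]
for the normalised Erd\'elyi-Kober operator.

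Section 2 establishes the mapping property. Sections 3 and 4 treat scale
functions and exponential functionals, by streamlined versions of known
arguments. Section 5 proves the main theorem, and that proof does not depend on
Sections 3 and 4.

\section{The transformation $\T_{\delta,\beta}$}

\begin{definition}[\cite{CKP}]
Let $\delta,\beta\geq0$, and suppose that $\psi(0)=\psi'(0+)=0$ if $\beta=0$.
Set
\[
\T_{\delta,\beta}\psi(u)=\psi(u+\beta)-\psi(\beta)
-\delta\big(\Phi(u+\beta)-\Phi(\beta)\big).
\]
Write $\T_\beta=\T_{\beta,\beta}$, and let $\T_0$ be the identity on all
exponents.
\end{definition}

When $\delta=\beta$ or $\beta=\theta$, the constant term vanishes and
\begin{equation}\label{prod}
\T_{\delta,\beta}\psi(u)=\frac{u+\beta-\delta}{u+\beta}\,\psi(u+\beta).
\end{equation}

\begin{prop}\label{map}
Let $\psi\in\Psi_\ell$. Then $\T_{\delta,\beta}\psi\in\Psi_{-\beta}$, and
$\T_{\delta,\beta}\psi\in\Psi_{\ell-\beta}$ if $\kappa\delta=0$. This exponent
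has no killing, its Gaussian coefficient is $\sigma$, and its L\'evy measure is
\[
e^{\beta x}\Pi(\dd x)+\delta e^{\beta x}\big(\kappa+\overline\Pi(x)\big)\dd x,
\qquad x<0,
\]
where $\overline\Pi(x)=\Pi(-\infty,x)$.
\end{prop}

\begin{proof}
We evaluate the generator of $\xi$ on a single function. Give $\Pi$ an atom of
mass $\kappa$ at $-\infty$ and let
\[
Lf=af'(0)+\tfrac12\sigma^2f''(0)
+\int_{[-\infty,0)}\big(f(x)-f(0)-xf'(0)\mathbf 1_{\{x>-1\}}\big)\Pi(\dd x).
\]
Then $L$ sends constants to $0$ and $e^{vx}$ to $\psi(v)$, so it sends
$\int_x^0e^{vy}\dd y$ to $-\Phi(v)$. This holds for $v>0$. If $\kappa=0$ it
also holds for $v>\ell$, and for $v=0$ when $\psi'(0+)$ is finite. Hence
$\T_{\delta,\beta}\psi(u)=LF$, where
\[
F(x)=h(x)+\delta\int_x^0h(y)\dd y,\qquad h(x)=e^{\beta x}(e^{ux}-1).
\]
We have $F(0)=0$, $F'(0)=u$ and $F''(0)=u^2+(2\beta-\delta)u$. Since $h$ has
constant sign on $(-\infty,0)$, Tonelli's theorem gives
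\begin{align*}
LF={}&\big(a+\sigma^2(\beta-\tfrac\delta2)\big)u+\tfrac12\sigma^2u^2
+\int_{(-\infty,0)}\big(h(x)-ux\mathbf 1_{\{x>-1\}}\big)\Pi(\dd x)\\
&+\delta\int_{-\infty}^0h(x)\big(\kappa+\overline\Pi(x)\big)\dd x ,
\end{align*}
and the last term converges because all the others do. After a change of the
linear coefficient, this is \eqref{LK} with the stated characteristics. The
computation is valid for $u>-\beta$, and for $u>\ell-\beta$ if $\kappa=0$. If
$\delta=0$, then $\kappa$ cancels in the definition and may be taken to be $0$.
\end{proof}

\begin{remark}
In \cite[Proposition 2.2]{CKP} the L\'evy measure has $\kappa/\beta$ in place
of $\kappa$, and the domain $(\ell-\beta,\infty)$ is asserted in all cases. The
pole of $\Phi$ at $0$ rules this out when $\kappa\delta>0$ and $\ell<0$.
\end{remark}

\section{Scale functions}

Suppose that the paths of $\xi$ are not monotone. The scale function $W_\psi$
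is the continuous function on $[0,\infty)$ whose Laplace transform equals
$1/\psi$ on $(\theta,\infty)$. The two formulas of \cite[Theorem 3.1]{CKP} are
cases of a single one, obtained by the same inversion as there.

\begin{thm}
If $\delta=\beta$, or if $\beta=\theta$ and $\psi'(0+)\leq0$, then
\[
W_{\T_{\delta,\beta}\psi}(x)=e^{-\beta x}\Big(W_\psi(x)
+\delta\int_0^xe^{\delta(x-y)}W_\psi(y)\dd y\Big),\qquad x\geq0.
\]
\end{thm}

\begin{proof}
For large $u$, the right-hand side has Laplace transform
$\big(1+\frac{\delta}{u+\beta-\delta}\big)/\psi(u+\beta)$. This is the
reciprocal of \eqref{prod}.
\end{proof}

\section{Exponential functionals and biased distributions}

Let $\eta$ be a L\'evy process with lifetime $\zeta\leq\infty$, and suppose
that $I=\int_0^\zeta e^{-\eta_t}\dd t$ is almost surely finite. We write
$I_\psi$ when $\eta$ has no positive jumps and exponent $\psi$. We write
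$I_\phi$ when $\eta$ is a possibly killed subordinator with
$\E[e^{-u\eta_t};t<\zeta]=e^{-t\phi(u)}$. The following recursions, and the
method of proof, come from \cite{CPY97,BY02b}.

\begin{lem}\label{rec}
\begin{enumerate}
\item If $s,c>0$ and $\E[e^{-s\eta_t};t<\zeta]=e^{-ct}$, then
$\E[I^s]=\frac sc\,\E[I^{s-1}]$, both sides being possibly infinite.
\item If $\psi(0)=0<\psi'(0+)$, then $m(s)=\E[I_\psi^{-s}]$ is finite and
$m(s+1)=\Phi(s)m(s)$ for all $s\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $R_t=\int_t^\zeta e^{-\eta_r}\dd r$. On $\{t<\zeta\}$ we have
$R_t=e^{-\eta_t}I'$, where $I'$ is a copy of $I$ independent of the past. For
real $s$, therefore,
\[
\frac{\dd}{\dd t}R_t^s=-sR_t^{s-1}e^{-\eta_t},\qquad
\E[R_t^{s-1}e^{-\eta_t};t<\zeta]=\E[e^{-s\eta_t};t<\zeta]\,\E[I^{s-1}].
\]
Integration over $(0,\zeta)$ gives (1).

In (2), $I\geq\exp(-\sup_{t\leq1}\eta_t)$, so $m(s)$ is finite by Doob's $L^2$
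inequality for $e^{s\eta_t/2}$. For $s>0$, replace $s$ by $-s$ above and
integrate over $(0,1)$ to get
\[
(e^{\psi(s)}-1)\,m(s)=s\,m(s+1)\,\frac{e^{\psi(s)}-1}{\psi(s)}.
\]
The case $s=0$ follows by dominated convergence.
\end{proof}

\subsection{Subordinators}
Let $\phi\not\equiv0$ and $\T_\beta\phi(u)=u\phi(u+\beta)/(u+\beta)$. By
Proposition \ref{map}, $-\T_\beta\phi$ belongs to $\Psi_0$. It is non-positive,
so $\T_\beta\phi$ is the exponent of a subordinator.

\begin{thm}[{\cite[Theorem 4.1]{CKP}}]
For $\beta\geq0$,
\[
\P(I_{\T_\beta\phi}\in\dd x)=x^\beta\,\P(I_\phi\in\dd x)/\E[I_\phi^\beta].
\]
\end{thm}

\begin{proof}
By Lemma \ref{rec}(1), $I_\phi$ has finite moments of all positive orders, and
the two laws have ratios $n/\T_\beta\phi(n)$ and $(n+\beta)/\phi(n+\beta)$.
These are equal and $O(n)$.
\end{proof}

\subsection{Spectrally negative processes}
Suppose again that the paths of $\xi$ are not monotone. If
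$\psi(0)=0<\psi'(0+)$, splitting the integral at first passage times shows that
$I_\psi$ is self-decomposable. Every non-degenerate self-decomposable law has a
unimodal density \cite[Theorems 27.13 and 53.1]{S}. As in \cite{CKP}, we denote
this density by $f_\psi$. Identities between densities hold almost everywhere.

\begin{thm}[{\cite[Theorem 4.6]{CKP}}]\label{sn}
\begin{enumerate}
\item If $\psi(0)=0<\psi'(0+)$ and $\beta\geq0$, then
$f_{\T_\beta\psi}(x)=x^{-\beta}f_\psi(x)/\E[I_\psi^{-\beta}]$.
\item Let $0<\delta<\theta$ and $p=\theta-\delta$. Then
\[
I_{\T_{\delta,\theta}\psi}\eqd I_{\psi_\theta}/B(p,\delta),\qquad
f_{\T_{\delta,\theta}\psi}=\tfrac p\theta\,\D^{p,\delta}f_{\psi_\theta}.
\]
Moreover, for $\beta\geq0$ and as $x\to\infty$,
\[
f_{\T_\beta\T_{\delta,\theta}\psi}(x)
=\frac{x^{-\beta}f_{\T_{\delta,\theta}\psi}(x)}
{\E[I_{\T_{\delta,\theta}\psi}^{-\beta}]}
\sim\frac{\Gamma(\theta+\beta)}{\Gamma(\delta)\Gamma(p+\beta)}\,
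\frac{\E[I_{\psi_\theta}^{p}]}{\E[I_{\psi_\theta}^{-\beta}]}\,x^{-p-\beta-1}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{rec}(2), $1/I_\psi$ has ratios $\Phi(n-1)=O(n)$. Biasing by
$I_\psi^{-\beta}$ changes them to $\Phi(n-1+\beta)$. So does replacing $\psi$
by $\T_\beta\psi(u)=u\Phi(u+\beta)$, and (1) follows.

Write $I=I_{\psi_\theta}$ and $B=B(p,\delta)$. By \eqref{prod}, passing from
$\psi_\theta$ to $\T_{\delta,\theta}\psi$ multiplies the ratios of $1/I$ by
$(n-1+p)/(n-1+\theta)$, which are those of $B$. This proves the factorisation.
The density of $I/B$ is
$\E[Bf_{\psi_\theta}(Bx)]=\frac p\theta\D^{p,\delta}f_{\psi_\theta}(x)$.

For $0<s<\theta$, Lemma \ref{rec}(1) applies to $I$ with
$c=-\psi(\theta-s)>0$. Repeated use reduces $\E[I^p]$ to a moment of
non-positive order, so $\E[I^p]<\infty$. The function $y^{-p}\P(B<y)$ is
bounded on $(0,\infty)$ and tends to $K/p$ at $0$, where
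$K=\Gamma(\theta)/(\Gamma(p)\Gamma(\delta))$. Dominated convergence, as in
Breiman's lemma, gives $x^p\P(I/B>x)\to K\E[I^p]/p$. The density of $I/B$ is
eventually monotone, so the monotone density theorem
\cite[Theorem 1.7.2]{BGT} lets us differentiate this relation:
$f_{\T_{\delta,\theta}\psi}(x)\sim K\E[I^p]x^{-p-1}$. Finally apply (1), with
$\E[(I/B)^{-\beta}]=\E[I^{-\beta}]\,\Gamma(p+\beta)\Gamma(\theta)/
(\Gamma(p)\Gamma(\theta+\beta))$.
\end{proof}

\begin{remark}
The operator $\D^{p-1,\delta}$ printed in \cite{CKP} relates the distribution
functions rather than the densities. The constant in the last asymptotic
formula there must also be replaced by the one above. The use of unimodality is
suggested in \cite[Remark 4.7]{CKP}.
\end{remark}

\section{Entrance laws and intertwining relations}

Suppose that $\psi(1)>0$, that is, $\theta<1$. Then $\psi(n)>0$ for all
$n\geq1$. Let $(X,\Q_x)$ be the self-similar Markov process of index $1$
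associated with $\psi$ by Lamperti's transformation \cite{L}. If $\theta=0$ it
is extended by its entrance law from $0$ \cite{BY02a,BY02b}. If $\theta>0$ it
is the recurrent extension that leaves $0$ continuously \cite{R05,R07,F}. We
use only that $X$ is a c\`adl\`ag strong Markov process on $[0,\infty)$, with
infinite lifetime and the following properties.
\begin{enumerate}
\item[(a)] For $\lambda>0$, the law of $(\lambda X_{t/\lambda})_{t\geq0}$
under $\Q_x$ is $\Q_{\lambda x}$.
\item[(b)] $X$ has no positive jumps, and $0$ is not a trap.
\item[(c)] Under $\Q_x$ with $x>0$, and up to its first hitting time $H$ of
$0$, $X$ is the process $Y_s=xe^{\xi_s}$ run with the clock
$\dd t=Y_s\,\dd s$.
\end{enumerate}
Write $\E_x$ for expectation under $\Q_x$, $P^\psi_t$ for the semigroup of $X$,
and $J_\psi$ for a variable with the law of $X_1$ under $\Q_0$. For $z>0$ let
$T_z=\inf\{t\geq0:X_t\geq z\}$. By (b), $X_{T_z}=z$ whenever $X_0\leq z$ and
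$T_z<\infty$.

\begin{lem}\label{key}
For integers $n\geq1$, $z>0$ and $0\leq x\leq z$,
\[
\psi(n)\,\E_x\int_0^{T_z}X_t^{n-1}\dd t=z^n-x^n .
\]
\end{lem}

\begin{proof}
Since $0$ is not a trap, $\rho=\Q_0(T_z>t)<1$ for some $z$ and $t$. From $0$
the process visits every $x\leq z$ on its way to $z$, so
$\Q_x(T_z>t)\leq\rho$, and hence $\Q_x(T_z>kt)\leq\rho^k$, for all $x\leq z$
and $k\geq1$. Thus $\E_xT_z<\infty$, and by scaling this holds for every $z$.

Let $g(x,z)$ be the left-hand side of the lemma. By scaling, $g(0,z)=cz^n$ with
$c<\infty$. The strong Markov property at $T_x$ gives $g(0,z)=g(0,x)+g(x,z)$,
so
\begin{equation}\label{first}
g(x,z)=c(z^n-x^n).
\end{equation}
It remains to show that $c=1$. Fix $0<x<z$ and put $\pi=\Q_x(T_z<H)$. Let
$\tau$ be the first passage time of $Y$ at $z$, and stop the martingale
$Y_s^n-\psi(n)\int_0^sY_r^n\dd r$ at $s\wedge\tau$. On $\{\tau=\infty\}$ we
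have $Y_s\to0$, because a non-zero L\'evy process that is bounded above is
killed or drifts to $-\infty$. Letting $s\to\infty$, by bounded and monotone
convergence, and using (c), we get
\[
\Delta:=\pi z^n-x^n=\psi(n)\,\E\int_0^\tau Y_r^n\dd r
=\psi(n)\,\E_x\int_0^{T_z\wedge H}X_t^{n-1}\dd t>0 .
\]
The strong Markov property at $H$ now gives
\begin{equation}\label{second}
g(x,z)=\Delta+(1-\pi)cz^n .
\end{equation}
Comparing \eqref{first} and \eqref{second} yields $c\Delta=\Delta$, so $c=1$.
\end{proof}

We can now recover the moment formula of \cite{BY02b,BD}. The removal of the
stopping time below is close to the localisation step in \cite{BD}. Put
$p_n(x)=x^n$, and define $G_\psi$ on polynomials by $G_\psi p_0=0$ and
$G_\psi p_n=\psi(n)p_{n-1}$.

\begin{prop}\label{mom}
On polynomials, $P_t^\psi=\sum_{k\geq0}t^kG_\psi^k/k!$, the sum being finite.
Moreover, $P^\psi_tp_n(x)\leq(x+Cnt)^n$ for a constant $C$ depending only on
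$\psi$.
\end{prop}

\begin{proof}
Let $z>x$. Split the integral in Lemma \ref{key} at $t\wedge T_z$, and apply
the lemma again to the second part. This gives
\[
\E_x[X_{t\wedge T_z}^n]=x^n+\psi(n)\,\E_x\int_0^{t\wedge T_z}X_s^{n-1}\dd s .
\]
As $z\to\infty$ we have $T_z\to\infty$. Fatou's lemma and induction on $n$ show
that $\E_x\int_0^tX_s^{n-1}\dd s<\infty$ for all $n$ and $t$. So the left-hand
side is bounded in $z$ for every $n$. Each power of $X_{t\wedge T_z}$ is
therefore uniformly integrable, and in the limit
\[
P^\psi_tp_n=p_n+\psi(n)\int_0^tP^\psi_sp_{n-1}\dd s .
\]
Iteration gives the first claim. Choose $C$ with $\psi(j)\leq Cj^2$ for
$j\geq1$. Then $\psi(n)\cdots\psi(n-k+1)/k!\leq\binom nk(Cn)^k$, and the bound
follows from the binomial theorem.
\end{proof}

\begin{thm}[{\cite[Theorem 5.2]{CKP}}]\label{main}
Let $\psi_1,\psi_2$ be Laplace exponents with $\psi_1(1)>0$ and
\begin{equation}\label{pair}
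\psi_2(u)=\frac{u+b-\delta}{u+b}\,\psi_1(u),\qquad u>0,
\end{equation}
where $b\geq0$ and $0<\delta<b+1$. Then, on bounded Borel functions and for all
$t\geq0$,
\[
P_t^{\psi_1}\D^{b-\delta,\delta}=\D^{b-\delta,\delta}P_t^{\psi_2},
\qquad\text{and}\qquad
J_{\psi_2}\eqd B(1+b-\delta,\delta)\,J_{\psi_1}.
\]
This applies in particular to the following three cases.
\begin{enumerate}
\item $\psi$ has a largest zero $\theta>0$, of any size, and
$0<\delta<\theta+1$. Here $\psi_1=\psi_\theta$,
$\psi_2=\T_{\delta,\theta}\psi$ and $b=\theta$.
\item $0<\theta<1$, and
$\T_{-\theta}\psi_\theta(u):=u\psi(u)/(u-\theta)$ is a Laplace exponent, so
that its semigroup is defined. Here $\psi_1=\T_{-\theta}\psi_\theta$,
$\psi_2=\psi$, $b=0$ and $\delta=\theta$.
\item $\psi\not\equiv0$, $\psi(0)=\psi'(0+)=0$ and $0<\delta<1$. Here
$\psi_1=\psi$, $\psi_2=\T_{\delta,0}\psi$ and $b=0$.
\end{enumerate}
\end{thm}

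\begin{proof}
Note that $\psi_2(1)>0$, so both semigroups are defined. Put
$B=B(1+b-\delta,\delta)$ and $\Lambda=\D^{b-\delta,\delta}$, so that
$\Lambda p_n=\E[B^n]p_n$. By \eqref{pair}, the ratios of $B$ are
$\psi_2(n)/\psi_1(n)$. Hence
\[
G_{\psi_1}\Lambda p_n=\E[B^n]\psi_1(n)p_{n-1}
=\E[B^{n-1}]\psi_2(n)p_{n-1}=\Lambda G_{\psi_2}p_n .
\]
By Proposition \ref{mom}, the probability measures
$P_t^{\psi_1}\Lambda(x,\cdot)$ and $\Lambda P_t^{\psi_2}(x,\cdot)$ have the
same moments. Since $B\leq1$, the $n$th moment is at most $(x+Cnt)^n$, so the
two measures coincide. Taking $x=0$ and $t=1$ gives the factorisation. Cases
(1) and (3) satisfy the hypotheses by \eqref{prod} and Proposition \ref{map},
and case (2) does so by definition.
\end{proof}

\begin{remark}
The beta variables in (1)--(3) are exactly those of \cite{CKP}. Their kernels
are $\D^{\theta-\delta,\delta}$, $\D^{-\theta,\theta}$ and
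$\D^{-\delta,\delta}$, which are printed there as $\D^{\theta,\delta}$,
$\D^{1,\theta}$ and $\D^{1,\delta}$. The printed indices cannot be right:
applying an intertwining to $p_1$ at $x=0$ forces $\E[B]=\psi_2(1)/\psi_1(1)$.

The proviso in (2) is implicit in \cite{CKP}, and without it the intertwining
has no meaning. It is not automatic. For $\psi(u)=cu+e^{-u}-1$ with
$1-e^{-1}<c<1$ we have $0<\theta<1$ and
\[
\frac{u\psi(u)}{u-\theta}=\psi(u)+\theta c
-\theta\int_{-1}^0e^{ux}e^{-\theta(1+x)}\dd x ,
\]
so the L\'evy measure would have to be negative on $(-1,0)$.
\end{remark}

The factorisation in (2) has a form that needs no proviso.

\begin{cor}[{\cite[Proposition 5.1]{CKP}}]
If $0<\theta<1$, then $\E[J_\psi^n]=\psi(1)\cdots\psi(n)/n!$ for $n\geq1$,
these moments determine the law of $J_\psi$, and
\[
J_\psi\eqd B(1-\theta,\theta)/I_{\T_{1-\theta}\psi_\theta}.
\]
\end{cor}

\begin{proof}
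By Proposition \ref{mom} at $x=0$, $J_\psi$ has ratios $\psi(n)/n=O(n)$. The
ratios of $B(1-\theta,\theta)$ are $(n-\theta)/n$. By Lemma \ref{rec}(2), those
of $1/I_{\T_{1-\theta}\psi_\theta}$ are $\psi(n)/(n-\theta)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} T. Assiotis. Intertwinings for general $\beta$-Laguerre and
$\beta$-Jacobi processes. arXiv:1609.03764.

\bibitem{BD} M. Barczy and L. D\"oring. On entire moments of self-similar
Markov processes. arXiv:1203.4332.

\bibitem{BY02a} J. Bertoin and M. Yor. The entrance laws of self-similar Markov
processes and exponential functionals of L\'evy processes. \emph{Potential
Anal.} 17 (2002), 389--400.

\bibitem{BY02b} J. Bertoin and M. Yor. On the entire moments of self-similar
Markov processes and exponential functionals of L\'evy processes. \emph{Ann.
Fac. Sci. Toulouse Math.} 11 (2002), 33--45.

\bibitem{BGT} N.H. Bingham, C.M. Goldie and J.L. Teugels. \emph{Regular
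Variation}. Cambridge University Press, 1987.

\bibitem{CPY94} Ph. Carmona, F. Petit and M. Yor. Sur les fonctionnelles
exponentielles de certains processus de L\'evy. \emph{Stochastics Stochastics
Rep.} 47 (1994), 71--101.

\bibitem{CPY97} Ph. Carmona, F. Petit and M. Yor. On the distribution and
asymptotic results for exponential functionals of L\'evy processes. In
\emph{Exponential Functionals and Principal Values Related to Brownian Motion},
Bibl. Rev. Mat. Iberoamericana, 1997.

\bibitem{CLP} L. Chaumont, \L. Le\.zaj and Z. Palmowski. Moments of positive
self-similar Markov processes. arXiv:2611.36691.

\bibitem{CKP} M. Chazal, A.E. Kyprianou and P. Patie. A transformation for
L\'evy processes with one-sided jumps and applications. arXiv:1010.3819.

\bibitem{DB} L. D\"oring and M. Barczy. A jump type SDE approach to positive
self-similar Markov processes. arXiv:1111.3235.

\bibitem{F} P.J. Fitzsimmons. On the existence of recurrent extensions of
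self-similar Markov processes. \emph{Electron. Commun. Probab.} 11 (2006),
230--241.

\bibitem{G} A. Gnedin. Regeneration in random combinatorial structures.
arXiv:0901.4444.

\bibitem{KP} A.E. Kyprianou and P. Patie. A Ciesielski--Taylor type identity
for positive self-similar Markov processes. \emph{Ann. Inst. H. Poincar\'e
Probab. Statist.} 47 (2011), 917--928.

\bibitem{L} J. Lamperti. Semi-stable Markov processes. I. \emph{Z. Wahrsch.
Verw. Gebiete} 22 (1972), 205--225.

\bibitem{PS} P. Patie and M. Savov. Bernstein-gamma functions and exponential
functionals of L\'evy processes. arXiv:1604.05960.

\bibitem{PSZ} P. Patie, M. Savov and Y. Zhao. Intertwining, excursion theory
and Krein theory of strings for non-self-adjoint Markov semigroups. \emph{Ann.
Probab.} 47 (2019), 3231--3277.

\bibitem{R05} V. Rivero. Recurrent extensions of self-similar Markov processes
and Cram\'er's condition. \emph{Bernoulli} 11 (2005), 471--509.

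\bibitem{R07} V. Rivero. Recurrent extensions of self-similar Markov processes
and Cram\'er's condition II. \emph{Bernoulli} 13 (2007), 1053--1070.

\bibitem{S} K. Sato. \emph{L\'evy Processes and Infinitely Divisible
Distributions}. Cambridge University Press, 1999.

\bibitem{U} K. Urbanik. Infinite divisibility of some functionals on stochastic
processes. \emph{Probab. Math. Statist.} 15 (1995), 493--513.

\end{thebibliography}
\end{document}
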